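\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\E^{n+1}_1}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Geodesic loops and geodesic connectedness]{Geodesic loops and geodesic connectedness of timelike convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alexander and Karr that a timelike convex hypersurface of Minkowski space is geodesically connected if, once its semi-Euclidean factor is removed, it contains no rolled Euclidean half-plane. The map sending a geodesic segment to its pair of endpoints is proper, and it has odd degree because geodesic loops come in oppositely directed pairs. Hypersurfaces ruled by null lines are covered by the same argument, applied to a cross-section. The method also proves their theorem on proper convex functions, with no hypothesis on the critical set.
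\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns a parity argument for joining two points by a geodesic. Our purpose is to give a short proof of the main theorem of Alexander and Karr \cite{AK}, on timelike convex hypersurfaces of Minkowski space (Theorem \ref{thm:main} below).

Gordon \cite{gordon} showed that a connected Riemannian manifold with a proper nonnegative convex function is geodesically connected. Alexander and Karr found a semi-Riemannian counterpart by studying the point at which a geodesic leaves a sublevel set. To apply their method to hypersurfaces, they adapted Wu's structure theory \cite{wu} to Minkowski space. For hypersurfaces ruled by null lines they turned to a variational theorem of Bartolo, Candela and Flores \cite{BCF}.

A second line of work starts from properness of the exponential map. Beem and Parker \cite{BP} proved geodesic connectedness for pseudoconvex, disprisoning connections without conjugate points. Costa e Silva and Flores weakened the condition on conjugate points, and asked to what extent their own condition is ``actually necessary'' \cite{CF1}. In a later preprint \cite{CF2} they dispense with it, by means of a lifting theorem whose proof they describe as ``quite technical''.

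For a proper map, a count of loops is enough. The geodesics from $p$ to $p$ are the constant one and the loops, and reversal of direction pairs off the loops. So the endpoint map has odd degree, and is onto. What remains is to verify properness, which we do with the height functions in the recession directions of the convex body. Beyond elementary facts about geodesics and convex sets, we use only Sard's theorem, degree modulo $2$, and the Hopf--Rinow theorem (for a Riemannian factor). Appendix \ref{app} compares the proofs and records what is borrowed.

\section{Results}\label{sec:results}

All manifolds are smooth and without boundary, and geodesics are affinely parametrized.

\begin{definition}
A manifold $M$ with an affine connection is \emph{pseudoconvex} if, for each compact $K\subset M$, the geodesic segments with both ends in $K$ all lie in one compact set. A \emph{confined ray} is a non-constant geodesic $[0,\infty)\to M$ whose velocity vectors lie in a compact subset of $TM$.
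\end{definition}

\begin{thm}\label{thm:criterion}
Let $M$ be a connected manifold with an affine connection. If $M$ is pseudoconvex and has no confined ray, then $M$ is geodesically connected.
\end{thm}

\begin{definition}
A smooth function on a semi-Riemannian manifold is \emph{convex} if it is convex along each geodesic. The manifold is \emph{null-disprisoning} if no end of an inextendible null geodesic stays in a compact set.
\end{definition}

\begin{thm}\label{thm:function}
Let $f$ be a proper nonnegative convex function on a connected, null-disprisoning semi-Riemannian manifold $M$. If $f$ is non-constant along every complete non-constant geodesic, then $M$ is geodesically connected.
\end{thm}

\begin{remark}
This contains \cite[Theorem 2.4]{AK}, where the critical set of $f$ is required to be a single point. That requirement forces $M$ to be connected, since $f$ has a minimum on each component.
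\end{remark}

\begin{definition}
A \emph{convex hypersurface} $M$ of Minkowski space $\M$ is a connected smooth hypersurface that is the boundary of a closed convex set $B$ with interior points. It is \emph{timelike} if its normals are spacelike.

A \emph{rolled Euclidean half-plane} in $M$ is the image of an isometric immersion $\{(x,y)\in\E^2:y\ge0\}\to M$ that takes the half-lines on which $x$ is constant to parallel half-lines of $\M$, and takes the line $y=0$ into a compact set.
\end{definition}

Among the nondegenerate subspaces of $\M$ having a translate in $M$, let $P$ be one of largest dimension. Then $M=M_0\times P$, where $M_0=M\cap P^\perp$ is a convex hypersurface of $P^\perp$ (see Section \ref{sec:cone}). This is what is meant by splitting off a semi-Euclidean factor of maximal dimension.

\begin{thm}[{\cite[Theorem 2.8]{AK}}]\label{thm:main}
A timelike convex hypersurface $M=M_0\times P$ of $\M$ is geodesically connected provided that $M_0$ contains no rolled Euclidean half-plane. This is always the case when $M$ is strictly convex.
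\end{thm}

\section{Geodesic loops and geodesic connectedness}\label{sec:loops}

In this section we prove Theorems \ref{thm:criterion} and \ref{thm:function}. We need two standard facts from differential topology \cite[Chapter 2]{GP}.

\smallskip
\noindent\emph{Transversality.} If $(x,a)\mapsto F_a(x)$ is a submersion $X\times\R^d\to Y$ and $y\in Y$, then $y$ is a regular value of $F_a$ for almost every $a$.

\smallskip
\noindent\emph{Parity.} Let $F:X\to Y$ be a proper smooth map, with $\dim X=\dim Y$ and $Y$ connected. Then the number of preimages of a regular value has the same parity for all regular values. (The preimage of a generic arc between two regular values is a compact $1$-manifold, so it has an even number of boundary points.) In particular, if this number is odd then $F$ is onto.

\smallskip
Let $M$ be a manifold with an affine connection, and let $\gamma_v$ be the maximal geodesic with $\gamma_v'(0)=v$. The vectors $v$ for which $\gamma_v$ is defined on $[-1,1]$ form an open set $\D\subset TM$. The \emph{endpoint map} is
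\[
E:\D\to M\times M,\qquad E(v)=\bigl(\gamma_v(-1),\gamma_v(1)\bigr).
\]
Replacing $v$ by $-v$ interchanges the two components of $E(v)$.

\begin{lem}\label{lem:limit}
Let $\gamma_i$ be geodesics whose velocities all lie in a compact set $Q\subset TM$. Let $I\ni0$ be an interval, each compact subinterval of which lies in the domain of $\gamma_i$ for large $i$. Then there is a geodesic $\gamma:I\to M$ such that, along a subsequence, $\gamma_i'(s)\to\gamma'(s)\in Q$ for all $s\in I$.
\end{lem}

\begin{proof}
Arrange that $\gamma_i'(0)\to v$, and put $\gamma=\gamma_v$. By continuous dependence on initial conditions, $\gamma_i'(s)\to\gamma'(s)\in Q$ at each $s\in I$ where $\gamma$ is defined. A geodesic cannot cease to exist while its velocity remains in a compact set, so $\gamma$ is defined on all of $I$.
\end{proof}

\begin{lem}\label{lem:proper}
If $M$ is pseudoconvex and has no confined ray, then $E$ is proper.
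\end{lem}

\begin{proof}
Suppose the points $E(v_i)$ lie in a compact set. Then so do the segments $\gamma_i=\gamma_{v_i}|[-1,1]$. Measure speed in an auxiliary Riemannian metric, and let $c_i=|\gamma_i'(s_i)|$ be the greatest speed of $\gamma_i$.

Suppose $c_i\to\infty$ along a subsequence. With the sign chosen opposite to that of $s_i$, the geodesic $s\mapsto\gamma_i(s_i\pm s/c_i)$ is defined on $[0,c_i]$. Its speed is at most $1$, and equals $1$ at $s=0$. Lemma \ref{lem:limit} then yields a confined ray, contrary to hypothesis.

So the $c_i$ are bounded. By Lemma \ref{lem:limit} with $I=[-1,1]$, a subsequence of the $v_i$ converges in $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $p\ne q$ be points of $M$. We perturb $E$, preserving its symmetry, so that $(p,p)$ becomes a regular value.

Choose a coordinate neighborhood $U$ of $p$ that omits $q$, and identify $U$ with $\R^n$. Near the zero vector $0_p$ we have $E(x,\xi)=(x-\xi,x+\xi)+O(|\xi|^2)$, so $E$ is a local diffeomorphism at $0_p$. By Lemma \ref{lem:proper}, the set of loops
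\[
Z=E^{-1}(p,p)\setminus\{0_p\}
\]
is therefore compact. It lies in the open set $\Omega$ of nonzero vectors in $E^{-1}(U\times U)$, and $-\Omega=\Omega$. Take a smooth function $\chi\ge0$, compactly supported in $\Omega$, with $\chi(-v)=\chi(v)$ and with $\chi>0$ on $Z$.

Fix an embedding $\iota:TM\to\R^m$. For each affine map $A:\R^m\to\R^n$, define $E_A:\D\to M\times M$ by
\[
E_A(v)=E(v)+\chi(v)\,\bigl(A(\iota(-v)),\,A(\iota(v))\bigr)\in U\times U\qquad\text{for }v\in\Omega,
\]
and by $E_A=E$ elsewhere. This smooth map agrees with $E$ outside a compact set, so it is proper. Replacing $v$ by $-v$ still interchanges its components.

An affine map can take arbitrary values at two distinct points. Hence $(v,A)\mapsto E_A(v)$ is a submersion where $\chi(v)>0$. By transversality, we may choose $A$ so that $(p,p)$ is a regular value of $E_A$ on $\{\chi>0\}$. Its preimages in that set come in pairs $\pm v$. Its only other preimage is $0_p$, near which $E_A=E$.

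Thus $(p,p)$ is a regular value of $E_A$ with an odd number of preimages. By parity, $E_A(v)=(p,q)$ for some $v$. Since $q\notin U$, we have $v\notin\Omega$. So $E(v)=(p,q)$, and $\gamma_v$ joins $p$ to $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:function}]
A geodesic segment with ends in a compact set $K$ lies in the compact set $\{f\le\max_Kf\}$, so $M$ is pseudoconvex.

Suppose $\beta$ is a confined ray. Since $M$ is null-disprisoning, the constant $\langle\beta',\beta'\rangle$ is nonzero. Apply Lemma \ref{lem:limit} to the translates $s\mapsto\beta(s+i)$. We obtain a geodesic $\gamma:\R\to M$ that lies in a compact set and has $\langle\gamma',\gamma'\rangle\ne0$. But $f\circ\gamma$, being bounded and convex on $\R$, is constant, contrary to hypothesis. Now Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Recession cones in Minkowski space}\label{sec:cone}

We recall that an unbounded closed convex set contains a half-line, and that a closed convex set is carried into itself by translation in the direction of any half-line it contains \cite[Theorems 8.3 and 8.4]{rock}.

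Let $M=\partial B$ be a timelike convex hypersurface of $\M$. The \emph{recession cone} of $B$ and its largest linear subspace are
\[
\Rec=\{r:B+r\subset B\},\qquad L=\Rec\cap(-\Rec).
\]
Translations by $L$ preserve $B$ and $M$, and the direction of any line in $M$ belongs to $L$. So the subspace $P$ of Section \ref{sec:results} is a nondegenerate subspace of $L$ of largest dimension. This gives the splitting $M=M_0\times P$. It also shows that every nonzero vector of $L\cap P^\perp$ is null.

For the rest of this section, assume $P=0$. Then $L$ is either zero or a null line. Choose a linear complement $W$ of $L$, and let $\pi:\M\to W$ be the projection along $L$. Put
\[
\Rec_0=\Rec\cap L^\perp ,
\]
and note that $L\subset\Rec_0$. When $L=0$, we simply have $W=\M$ and $\Rec_0=\Rec$.

We call $w$ \emph{spacelike} if $\langle w,w\rangle>0$, and \emph{causal} if $w\ne0$ and $\langle w,w\rangle\le0$.

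\begin{lem}\label{lem:cone}
The cone $\Rec_0$ has the following properties.
\begin{enumerate}
\item It contains causal vectors of both time orientations, and a spacelike vector.
\item If $\langle w,w\rangle\le0$, and $\langle w,r\rangle\le0$ for all $r\in\Rec_0$, then $-w\in\Rec$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $p\in B\cap W$. A segment between nonzero vectors of $\Rec\cap W$ misses the origin, because $L\cap W=0$.

Suppose $L=0$. Let $J$ be the closed future cone and $t$ the time coordinate. Since $M$ is timelike, a future-directed timelike curve in $B$ issues from every point of $B$. Hence $t$ has no maximum on $B\cap(p+J)$. This closed convex set is therefore unbounded, so $\Rec$ contains a future causal vector $r_+$. Likewise it contains a past causal vector $r_-$. The segment $[r_-,r_+]$ meets $\{t=0\}$ in a nonzero vector, which is spacelike.

Suppose $L=\R k$ with $k$ null. Then $\pm k$ are the required causal vectors. Since $k$ is nowhere normal to $M$, the function $u=\langle k,\cdot\rangle$ has no maximum or minimum on $B$. As $u\circ\pi=u$, it has none on $B\cap W$. So both sets $\{x\in B\cap W:\pm u(x-p)\ge0\}$ are unbounded, and there are nonzero $r_\pm\in\Rec\cap W$ with $\pm u(r_\pm)\ge0$. The segment $[r_-,r_+]$ meets $k^\perp$ in a vector outside $\R k$, which is spacelike.

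(2) We may assume $w\ne0$. By (1), there is a causal $r\in\Rec_0$ whose time orientation is opposite to that of $w$. For such a pair, $\langle w,r\rangle>0$ unless $-w$ is a positive multiple of $r$.
\end{proof}

\section{Timelike hypersurfaces and geodesic connectedness}\label{sec:hyp}

Let $N$ be the inward unit normal of the timelike convex hypersurface $M=\partial B$, so that $\langle N(p),x-p\rangle\ge0$ for $p\in M$ and $x\in B$. Let $h(v,w)=-\langle dN(v),w\rangle$ be the second fundamental form. Every curve $c$ in $M$ satisfies $\langle c'',N\rangle=h(c',c')$. Convexity of $B$ has three immediate consequences.
\begin{enumerate}
\item[(a)] The form $h$ is positive semidefinite. Hence $h(v,v)=0$ implies $h(v,\cdot)=0$, that is, $dN(v)=0$.
\item[(b)] $\langle N,r\rangle\ge0$ for $r\in\Rec$. In particular, $N\perp L$.
\item[(c)] If $r\in\Rec$ is tangent to $M$ at $p$, then the half-line $\{p+yr:y\ge0\}$ lies in $B$ and in a supporting hyperplane. So it lies in $M$, and $h(r,r)=0$ at $p$.
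\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A strictly convex hypersurface contains no half-line, so the last assertion is clear.

It suffices to show that $M_0$ is geodesically connected. If $P^\perp$ is Euclidean, then $M_0$ is a complete connected Riemannian manifold, and the Hopf--Rinow theorem applies. Otherwise $M_0$ is a timelike convex hypersurface of the Minkowski space $P^\perp$. So we may assume $P=0$ and $M=M_0$, and use the notation of Section \ref{sec:cone}.

Since $L$ is tangent to $M$, the cross-section $S=M\cap W=\pi(M)$ is a smooth, closed, connected hypersurface of $W$. For vector fields $X,Y$ on $S$, put
\[
\nabla_XY=dY(X)-h(X,Y)\,\pi N .
\]
This vector lies in $W$, and is orthogonal to $N$ because $\langle\pi N,N\rangle=1$ by (b). So $\nabla$ is a connection on $S$. Its geodesics satisfy
\begin{equation}\label{eq:geo}
\sigma''=h(\sigma',\sigma')\,\pi N .
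\end{equation}
When $L=0$, this is just $M$ with its own geodesics. For $r\in\Rec_0$ we have $\langle r,\pi N\rangle=\langle r,N\rangle$, so by (a) and (b),
\begin{equation}\label{eq:convex}
\langle r,\sigma\rangle''=h(\sigma',\sigma')\,\langle r,N\rangle\ge0 .
\end{equation}

\begin{claim}\label{cl:lift}
If $S$ is geodesically connected, then so is $M$.
\end{claim}

Given $p,q\in M$, let $\sigma:[0,1]\to S$ be a geodesic from $\pi p$ to $\pi q$. Integrate twice to find $\lambda:[0,1]\to L$ with
\[
\lambda''=h(\sigma',\sigma')\,(N-\pi N)\circ\sigma,\qquad\lambda(0)=p-\pi p,\qquad\lambda(1)=q-\pi q .
\]
Then $\gamma=\sigma+\lambda$ runs in $M$ from $p$ to $q$. By \eqref{eq:geo}, its acceleration is a multiple of $N\circ\sigma=N\circ\gamma$. So $\gamma$ is a geodesic of $M$.

\begin{claim}\label{cl:pseudo}
$S$ is pseudoconvex.
\end{claim}

Let $K\subset S$ be compact and nonempty. By \eqref{eq:convex}, every geodesic segment with ends in $K$ lies in the closed convex set
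\[
C=\bigl\{x\in B\cap W:\ \langle r,x\rangle\le\max\nolimits_K\langle r,\cdot\rangle\ \text{ for all }r\in\Rec_0\bigr\}.
\]
Suppose $C$ contains a half-line, with direction $w\ne0$. Then $w\in\Rec\cap W$, and $\langle w,r\rangle\le0$ for all $r\in\Rec_0$. Letting $r$ range over $L$, we see that $w\in\Rec_0$. Taking $r=w$, we get $\langle w,w\rangle\le0$. Lemma \ref{lem:cone}(2) now gives $-w\in\Rec$, so $w\in L\cap W=0$, a contradiction. Hence $C$ is bounded, and $C\cap S$ is compact.

\begin{claim}\label{cl:ray}
$S$ has no confined ray.
\end{claim}

Suppose $\beta$ is a confined ray. For $r\in\Rec_0$, the function $\langle r,\beta\rangle$ is bounded and convex on $[0,\infty)$, so $\langle r,\beta'\rangle\le0$. In particular $\beta'\perp L$. Therefore $\langle\beta',\pi N\rangle=\langle\beta',N\rangle=0$, and $\langle\beta',\beta'\rangle$ is constant by \eqref{eq:geo}.

If this constant is nonpositive, then $-\beta'\in\Rec$ everywhere, by Lemma \ref{lem:cone}(2). By (c) and \eqref{eq:geo} we get $\beta''=0$, which is impossible for a bounded non-constant curve on $[0,\infty)$. So we may rescale $\beta$ to have $\langle\beta',\beta'\rangle=1$. Lemma \ref{lem:limit}, applied to the translates $s\mapsto\beta(s+i)$, gives a geodesic $\sigma:\R\to S$ that lies in a compact set and has $\langle\sigma',\sigma'\rangle=1$.

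By Lemma \ref{lem:cone}(1), there is a unit spacelike vector $r\in\Rec_0$. The function $\langle r,\sigma\rangle$ is bounded and convex on $\R$, hence constant. Setting $g=\langle r,N\circ\sigma\rangle$, we obtain from \eqref{eq:convex}
\[
h(\sigma',\sigma')\,g=0 .
\]
By (a), it follows that $g'=0$ wherever $g\ne0$. Thus $(g^2)'=0$, and $g$ is constant. If $g\ne0$, then $\sigma''=0$, which is impossible as before. So $g=0$, and $r$ is tangent to $M$ along $\sigma$. By (c), the map
\[
(x,y)\longmapsto\sigma(x)+y\,r,\qquad x\in\R,\quad y\ge0,
\]
takes its values in $M$. Its partial derivatives $\sigma'$ and $r$ are orthogonal unit spacelike vectors. Its image is therefore a rolled Euclidean half-plane, contrary to hypothesis.

\medskip
By Claims \ref{cl:pseudo} and \ref{cl:ray} and Theorem \ref{thm:criterion}, $S$ is geodesically connected. Claim \ref{cl:lift} completes the proof.
\end{proof}

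\appendix
\section{Earlier proofs}\label{app}

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{AK}, which has two cases. If $M_0$ contains no line, Wu's theorems and a calculus of dual cones are used to represent $M_0$ essentially as a graph, and so to obtain one proper convex function. Its levels are shown to be connected and oriented. The degree of a first-exit map is then computed near the minimum set and carried from level to level. Here those steps are replaced by Lemma \ref{lem:cone} and the count of loops, which needs neither level sets nor a distinguished point.

If $M_0$ contains a null line, Alexander and Karr verify the hypotheses of the variational theorem of \cite{BCF}, which has recently been extended in \cite{BC}. Here the null direction is recovered by the two integrations of Claim \ref{cl:lift}. Their treatment of this case does not use the half-plane hypothesis of the theorem, while ours does. We do not address their question of removing that hypothesis in general.

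From \cite{AK} we have kept the splitting, the convexity of height functions in recession directions, the presence of causal vectors in the recession cone, and the passage from an imprisoned geodesic to a complete one and thence to a rolled half-plane. All of these are proved afresh above.

Lemma \ref{lem:proper} is a version of the known properness criterion of Beem and Parker \cite{BP}; see also \cite{CFH}. Costa e Silva and Flores \cite{CF1} observed that it applies under the hypotheses of \cite[Theorem 2.4]{AK}. According to \cite[Theorem 5.1]{CF2}, a semi-Riemannian exponential map is onto if it has the continuation property, which is weaker than properness; more general flows are treated there as well. So we claim no priority for the statements of Theorems \ref{thm:criterion} and \ref{thm:function}, although nothing from \cite{CF2} is used. The symmetric perturbation in Section \ref{sec:loops} is modeled on the familiar transversality proof of Borsuk's theorem that odd maps have odd degree \cite{borsuk}. We have not seen it applied to geodesic connectedness.

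\begin{thebibliography}{99}

\bibitem{AK} S. B. Alexander and W. A. Karr, \emph{Convex functions and geodesic connectedness of space-times}, Differential Geom. Appl. \textbf{54} (2017); arXiv:1510.04228. Theorem numbers refer to the arXiv version.

\bibitem{BCF} R. Bartolo, A. M. Candela and J. L. Flores, \emph{Connectivity by geodesics on globally hyperbolic spacetimes with a lightlike Killing vector field}, Rev. Mat. Iberoam. \textbf{33} (2017), 1--28.

\bibitem{BC} R. Bartolo and E. Caponio, \emph{Geodesic connectedness of globally hyperbolic spacetimes with a causal Killing vector field}, arXiv:2611.12207.

\bibitem{BP} J. K. Beem and P. E. Parker, \emph{Pseudoconvexity and geodesic connectedness}, Ann. Mat. Pura Appl. \textbf{155} (1989), 137--142.

\bibitem{borsuk} K. Borsuk, \emph{Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are}, Fund. Math. \textbf{20} (1933), 177--190.

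\bibitem{CF1} I. P. Costa e Silva and J. L. Flores, \emph{Geodesic connectedness of affine manifolds}, arXiv:2004.08357.

\bibitem{CF2} I. P. Costa e Silva and J. L. Flores, \emph{A lifting principle of curves under exponential-type maps}, arXiv:2509.00525.

\bibitem{CFH} I. P. Costa e Silva, J. L. Flores and K. P. R. Honorato, \emph{Path-lifting properties of the exponential map with applications to geodesics}, Rev. Mat. Iberoam. \textbf{39} (2023), 1493--1517.

\bibitem{gordon} W. B. Gordon, \emph{The existence of geodesics joining two given points}, J. Differential Geom. \textbf{9} (1974), 443--450.

\bibitem{GP} V. Guillemin and A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{wu} H. Wu, \emph{The spherical images of convex hypersurfaces}, J. Differential Geom. \textbf{9} (1974), 279--290.

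\end{thebibliography}

\end{document}
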